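\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand\sH{{\mathcal H}}
\newcommand\sB{{\mathcal B}}
\newcommand\ddb{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of existence and uniqueness of twisted cscK metrics
near a given K\"ahler metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The K\"ahler--Einstein metrics of Aubin \cite{A} and Yau \cite{Y} were obtained
by deforming a Monge--Amp\`ere equation to one with an evident solution.
Constant scalar curvature K\"ahler (cscK) metrics, which belong to Calabi's
program \cite{Ca}, satisfy an equation of fourth order. For this equation
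X.~X.~Chen \cite{C2} proposed the deformation
\[
t(R_\varphi-\underline R)-(1-t)(\tr_\varphi\chi-\underline\chi)=0,
\qquad 0\le t\le 1,
\]
where $\chi$ is a K\"ahler form and underlining denotes the average. Its
solutions are called twisted cscK metrics; see also Fine \cite{F} and Stoppa
\cite{S}. Chen and Cheng \cite{CC} later used this path to construct cscK
metrics when the K-energy is proper.

If $\chi$ is the background metric $\omega$, then $\varphi=0$ is a solution at
$t=0$. The subject of this note is the following theorem of Y.~Zeng \cite{Ze},
which allows one to leave this endpoint.

\begin{thm}\label{thm:main}
Let $(M,\omega)$ be a closed connected K\"ahler manifold of complex dimension
$n$. There is $t_0>0$ such that, for each $t\in(0,t_0)$, exactly one smooth
K\"ahler metric $\omega_\varphi=\omega+\ddb\varphi$ satisfies
\begin{align}\label{eqn:main}
t(R_\varphi-\underline R)-(1-t)(\tr_\varphi\omega-n)=0.
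\end{align}
\end{thm}

The obstacle to existence is that the order of \eqref{eqn:main} drops from four
to two at $t=0$. Zeng passes to a nonlocal second order equation, bounds the
inverse of its linearization by a negative power of $t$, and makes up for this
loss with an approximate solution whose error is $O(t^4)$. Hashimoto \cite{H}
independently treated every K\"ahler form $\chi$ with $\tr_\omega\chi$ constant,
using approximate solutions of high order and a quantitative inverse function
theorem. Di Nezza, Jubert and Lahdili \cite{DJL} carried his method over to
weighted metrics. K.~Zhang \cite{Zh} obtains a $t_0$ depending only on
$[\omega]$ from the Chen--Cheng existence theorem. A resolvent equation, with a
$C^4$ estimate for small parameter, also occurs in recent work of Li and Wang
\cite[Section~2]{LW}; we have not compared their argument with ours.

The perturbation arguments give uniqueness only in a small ball. Uniqueness in
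the whole K\"ahler class is known, for every K\"ahler twisting form, from Berman
and Berndtsson \cite[Theorem~4.5]{BB}. Their proof rests on the convexity of the
K-energy along weak geodesics.

Our proof uses no approximate solutions, no nonlinear a priori estimates and no
geodesics. It consists of two observations. Put $r=t/(1-t)$.

First, the inverse $G_r$ of $r\Delta^2-\Delta$ gains two derivatives and $rG_r$
gains four, both uniformly in $r$. Every fourth order term of the equation
carries a factor $r$. Hence nothing is lost if the terms of order two and of
order four are estimated separately, and the iteration can start from
$\varphi=0$. The bounds on $G_r$, which are of a kind standard in singular
perturbation theory, are in Section~\ref{sec2}. The terms are separated in
Section~\ref{sec3}.

Second, the solution found in this way satisfies $r\Ric(\omega_\varphi)<\omega$.
In Section~\ref{sec4}, two integrations by parts show that such a solution
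equals every other solution. One of them is modelled on Chen's uniqueness proof
for cscK metrics when $c_1(M)<0$ \cite[Section~6.2]{C1}, which integrates along
approximate geodesics against the volume form of a background metric of negative
Ricci curvature. We use the volume form of one of the two solutions. The
classical fact that a closed $(1,1)$-form of constant trace is harmonic then
makes a path between the solutions unnecessary.

All constants below depend only on $(M,\omega)$. In particular they do not
depend on $r$.

\section{Preliminary}\label{sec2}

Let $\sH_\omega$ be the set of smooth real functions $\varphi$ with
$\omega_\varphi>0$ and $\int_M\varphi\,\omega^n=0$. We write
\[
\Delta_\varphi=\tr_\varphi\ddb,\qquad \Delta=\Delta_0,\qquad
R_\varphi=\tr_\varphi\Ric(\omega_\varphi),\qquad
F_\varphi=\log\frac{\omega_\varphi^n}{\omega^n}.
\]
Then $\Delta_\varphi\varphi=n-\tr_\varphi\omega$ and
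$R_\varphi=\tr_\varphi\Ric(\omega)-\Delta_\varphi F_\varphi$. Dividing
\eqref{eqn:main} by $1-t$ turns it into $E_r(\varphi)=0$, where
\[
E_r(\varphi)=r(R_\varphi-\underline R)+\Delta_\varphi\varphi .
\]
Since $\underline R$ is the average scalar curvature of every metric in
$[\omega]$,
\begin{align}\label{eqn:mean}
\int_M E_r(\varphi)\,\omega_\varphi^n=0 .
\end{align}
By approximation, this also holds for K\"ahler potentials of class $C^4$. We
will prove Theorem~\ref{thm:main} in the following form.

\begin{thm}\label{thm:r}
For all small $r>0$, the function $E_r(\varphi)$ vanishes identically for
exactly one $\varphi\in\sH_\omega$.
\end{thm}

Take an $L^2(\omega^n)$-orthonormal basis $e_0,e_1,\dots$ of real
eigenfunctions, with $-\Delta e_j=\lambda_je_j$ and
$0=\lambda_0<\lambda_1\le\cdots$. For $f=\sum f_je_j$ and an integer $s\ge0$, set
\[
\|f\|_s^2=f_0^2+\sum_{j\ge1}\lambda_j^sf_j^2 .
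\]
We fix $k=n+1$ and use the following textbook facts.
\begin{itemize}
\item[(a)] The norm $\|\cdot\|_s$ is equivalent to the usual norm of the Sobolev
space $H^s=W^{s,2}(M)$. For $s>n$, multiplication $H^s\times H^s\to H^s$ is
bounded, for tensors as well as functions. The space $H^{k+4}$ embeds
continuously in $C^{4,1/2}$. See \cite{T}.
\item[(b)] A $C^2$ solution of a linear second order elliptic equation whose
coefficients and right-hand side are locally $C^{l,1/2}$ is locally
$C^{l+2,1/2}$. See \cite[Theorem~6.17]{GT}.
\end{itemize}

Define
\[
L_r=r\Delta^2-\Delta,\qquad
G_rf=\sum_{j\ge1}\frac{f_j}{r\lambda_j^2+\lambda_j}\,e_j .
\]
Thus $G_rf$ has mean zero, and $f-L_rG_rf$ is the constant $f_0e_0$.

\begin{lem}\label{lem:linear}
For every $r>0$,
\[
\|G_rf\|_{k+4}\le\|f\|_{k+2},\qquad \|rG_rf\|_{k+4}\le\|f\|_k .
\]
\end{lem}

\begin{proof}
For $\lambda>0$ we have $1/(r\lambda^2+\lambda)\le\lambda^{-1}$ and
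$r/(r\lambda^2+\lambda)\le\lambda^{-2}$.
\end{proof}

\section{Split the equation}\label{sec3}

The formula for $R_\varphi$ gives
\begin{align}\label{eqn:split}
E_r(\varphi)=-L_r\varphi+rA(\varphi)+B(\varphi)+rS(\varphi),
\end{align}
where
\[
A(\varphi)=\Delta^2\varphi-\Delta_\varphi F_\varphi,\qquad
B(\varphi)=(\Delta_\varphi-\Delta)\varphi,\qquad
S(\varphi)=\tr_\varphi\Ric(\omega)-\underline R .
\]
These three maps do not depend on $r$, and only $A$ involves more than two
derivatives of $\varphi$. Let
\[
\sB_\rho=\Big\{\varphi\in H^{k+4}:\ \int_M\varphi\,\omega^n=0,\
\|\varphi\|_{k+4}\le\rho\Big\}.
\]

\begin{lem}\label{lem:nonlinear}
We have $A(0)=B(0)=0$. There are constants $\rho_0>0$ and
$C>\|S(0)\|_{k+2}$ such that, for $0<\rho\le\rho_0$ and
$\varphi,\psi\in\sB_\rho$, the form $\omega_\varphi$ is positive and
\begin{align*}
\|A(\varphi)-A(\psi)\|_k+\|B(\varphi)-B(\psi)\|_{k+2}
 &\le C\rho\,\|\varphi-\psi\|_{k+4},\\
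\|S(\varphi)-S(\psi)\|_{k+2}&\le C\,\|\varphi-\psi\|_{k+4}.
\end{align*}
\end{lem}

\begin{proof}
Positivity for small $\rho_0$ follows from the embedding in (a). Let $h$ be the
endomorphism of $T^{1,0}M$ obtained from $\ddb\varphi$ by raising an index with
$\omega$. The map $\varphi\mapsto h$ is bounded and linear from $H^{k+4}$ to
$H^{k+2}$, and $\tr h=\Delta\varphi$. By (a), endomorphisms of class $H^{k+2}$
form a Banach algebra. So the series
\[
(1+h)^{-1}=1-h+h^2-\cdots,\qquad
F_\varphi=\tr\log(1+h)=\Delta\varphi-\tfrac12\tr h^2+\cdots
\]
define smooth maps from a neighborhood of $0\in H^{k+4}$ to $H^{k+2}$. The
operations $\tr_\varphi$ and $\Delta_\varphi$ differ from $\tr_\omega$ and
$\Delta$ only by insertion of $(1+h)^{-1}$ in the trace. By (a) again, $B$ and
$S$ are smooth maps into $H^{k+2}$ and $A$ is a smooth map into $H^k$.

The two series also show that
\[
A(\varphi)=-\Delta(F_\varphi-\Delta\varphi)-(\Delta_\varphi-\Delta)F_\varphi
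\quad\text{and}\quad B(\varphi)=(\Delta_\varphi-\Delta)\varphi
\]
have no constant or linear term in $\varphi$. Therefore, for small $\rho_0$, the
differentials of $A$ and $B$ have norm $O(\rho)$ on $\sB_\rho$, and that of $S$
is bounded. Integrate them along the segment from $\psi$ to $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

In view of \eqref{eqn:split}, we look for a fixed point of
\[
\Psi(\varphi)=G_r\big(rA(\varphi)+B(\varphi)+rS(\varphi)\big).
\]

\begin{lem}\label{lem:contraction}
Let $\rho=2Cr$, with $C$ as in Lemma~\ref{lem:nonlinear}. For small $r>0$, the
map $\Psi$ is a contraction of $\sB_\rho$ into itself.
\end{lem}

\begin{proof}
Take $r$ so small that $\rho\le\rho_0$ and $C(\rho+r)\le\frac12$. Apply the
second bound of Lemma~\ref{lem:linear} to $A$, and the first to $B$ and $S$. For
$\varphi,\psi\in\sB_\rho$, Lemma~\ref{lem:nonlinear} then gives
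\[
\|\Psi(\varphi)-\Psi(\psi)\|_{k+4}\le C(\rho+r)\|\varphi-\psi\|_{k+4}
\le\tfrac12\|\varphi-\psi\|_{k+4}.
\]
Also $\|\Psi(0)\|_{k+4}\le r\|S(0)\|_{k+2}\le\rho/2$. Hence
$\|\Psi(\varphi)\|_{k+4}\le\rho$, and $\Psi(\varphi)$ has mean zero by the
definition of $G_r$.
\end{proof}

The next lemma yields uniqueness. Its curvature hypothesis concerns only one of
the two metrics, and they need not be close to each other.

\begin{lem}\label{lem:unique}
Let $\eta$ be a smooth closed real $(1,1)$-form and $c$ a constant. Let
$\omega_1$ and $\omega_2=\omega_1+\ddb u$ be smooth K\"ahler metrics on $M$ with
\[
\tr_{\omega_1}\big(\eta-\Ric(\omega_1)\big)
=\tr_{\omega_2}\big(\eta-\Ric(\omega_2)\big)=c .
\]
If $\beta=\eta-\Ric(\omega_1)$ is positive, then $\omega_2=\omega_1$.
\end{lem}

\begin{proof}
Put $F=\log(\omega_2^n/\omega_1^n)$. Then $\eta-\Ric(\omega_2)=\beta+\ddb F$, so
\[
\Delta_{\omega_2}F=\tr_{\omega_1}\beta-\tr_{\omega_2}\beta .
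\]
At a given point, choose an $\omega_1$-unitary frame in which $\omega_2$ is
diagonal, with entries $\mu_i>0$. The diagonal entries $b_i$ of $\beta$ in this
frame are positive, and
\begin{align}\label{eqn:point}
\langle\beta,\ddb u\rangle_{\omega_1}-\Delta_{\omega_2}F
=\sum_ib_i(\mu_i-1)-\sum_ib_i\Big(1-\frac1{\mu_i}\Big)
=\sum_ib_i\frac{(\mu_i-1)^2}{\mu_i}\ge0 .
\end{align}
We integrate the left-hand side against $\omega_1^n$. Let $g$ and $\nabla$ be
the metric and connection of $\omega_1$. Since $\beta$ is closed and has
constant trace,
\[
g^{p\bar j}\nabla_p\beta_{i\bar j}=g^{p\bar j}\nabla_i\beta_{p\bar j}
=\partial_i\tr_{\omega_1}\beta=0,
\]
and therefore
\[
\int_M\langle\beta,\ddb u\rangle_{\omega_1}\,\omega_1^n
=-\int_Mg^{i\bar q}g^{p\bar j}(\nabla_p\beta_{i\bar j})\,u_{\bar q}\;\omega_1^n=0 .
\]
Since $\omega_1^n=e^{-F}\omega_2^n$, we also have
\[
\int_M(\Delta_{\omega_2}F)\,\omega_1^n
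=\int_M|\partial F|_{\omega_2}^2\,e^{-F}\omega_2^n\ge0 .
\]
So the continuous nonnegative function \eqref{eqn:point} has nonpositive
integral, and it vanishes identically. Thus all $\mu_i$ equal $1$ at every
point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:r}]
\emph{Existence.} By Lemma~\ref{lem:contraction}, for small $r$ the map $\Psi$
has a fixed point $\varphi=\varphi_r\in\sB_{2Cr}$. By (a), it lies in
$C^{4,1/2}$. Apply $L_r$ to $\varphi=\Psi(\varphi)$ and compare with
\eqref{eqn:split}: the function $E_r(\varphi)$ is constant. By
\eqref{eqn:mean}, the constant is zero.

\emph{Smoothness.} This is the usual bootstrap for the cscK equation written as
a second order system (cf.\ \cite{CC}). Suppose $\varphi\in C^{m,1/2}$ with
$m\ge4$. The equation $E_r(\varphi)=0$ reads
\[
\Delta_\varphi F_\varphi=S(\varphi)+r^{-1}(n-\tr_\varphi\omega).
\]
Its coefficients and right-hand side are $C^{m-2,1/2}$, so
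$F_\varphi\in C^{m,1/2}$ by (b). In a holomorphic chart, write $g_{i\bar j}$ for
the components of $\omega$ and let $D$ be a real coordinate derivative.
Differentiating the definition of $F_\varphi$ gives
\[
\Delta_\varphi(D\varphi)
=DF_\varphi+D\log\det(g_{i\bar j})-g_\varphi^{i\bar j}Dg_{i\bar j}
\in C^{m-2,1/2}.
\]
By (b), $D\varphi\in C^{m,1/2}$, so $\varphi\in C^{m+1,1/2}$. By induction,
$\varphi_r\in\sH_\omega$.

\emph{Uniqueness.} As $r\to0$ we have $\|\varphi_r\|_{k+4}\le2Cr\to0$. Hence
$\varphi_r\to0$ in $C^4$, and $\Ric(\omega_{\varphi_r})\to\Ric(\omega)$
uniformly. For all small $r$, it follows that
\[
r^{-1}\omega-\Ric(\omega_{\varphi_r})>0 .
\]
Fix such an $r$, and let $\psi\in\sH_\omega$ be any solution of $E_r(\psi)=0$.
This equation can be written as
\[
\tr_\psi\big(r^{-1}\omega-\Ric(\omega_\psi)\big)=r^{-1}n-\underline R ,
\]
and $\varphi_r$ satisfies it too. Lemma~\ref{lem:unique}, with
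$\eta=r^{-1}\omega$, $\omega_1=\omega_{\varphi_r}$ and $\omega_2=\omega_\psi$,
gives $\omega_\psi=\omega_{\varphi_r}$. Both potentials have mean zero, so
$\psi=\varphi_r$. This proves Theorem~\ref{thm:r}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
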